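\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem*{cor}{Corollary}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\gt}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Symp}{{\rm Sp}}
\newcommand{\tr}{{\rm tr}}

\begin{document}
\title[Commuting varieties of orthogonal symmetric pairs]
{Irreducibility of the commuting varieties \\ of orthogonal symmetric pairs
by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

We work over an algebraically closed field $\bbk$ of characteristic
different from $2$. An involution of a reductive Lie algebra $\g$ gives a
grading $\g=\g_0\oplus\g_1$, and the symmetric pair $(\g,\g_0)$ has the
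{\it commuting variety}
$$
\gt C(\g_1)=\{(x,y)\in\g_1\times\g_1\mid [x,y]=0\}.
$$
Unlike the commuting variety of $\g$ itself \cite{r}, it may be reducible;
the classification in characteristic zero is completed in
\cite[Sect.~4.2]{b}. This note concerns the pairs
$(\gt{so}_{n+m},\gt{so}_n{\oplus}\gt{so}_m)$, where by symmetry we may take
$1\le n\le m$. In characteristic zero, their commuting varieties were shown
to be irreducible
\begin{itemize}
\item[$\bullet$] for $m-n\le 1$, the maximal rank case, by Panyushev \cite{p1};
\item[$\bullet$] for $n=1$ by Panyushev \cite{p2} and Sabourin--Yu \cite{sy},
and for $n=2$ in \cite{sy2};
\item[$\bullet$] for all $n$ and $m$ by Yakimova \cite[Theorem~1]{y}, see also
\cite[Sect.~2]{py}.
\end{itemize}
The proof in \cite{y}, \cite{py} is an induction on the rank, which takes the
maximal rank and rank one theorems as input. It also needs the centralisers
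of semisimple elements, the normal forms of nilpotent elements of $\g_1$,
and a deformation along sheets constructed from $\gt{sl}_2$-triples.

In Sections~1--3 we prove Yakimova's theorem without any of these, using only
linear algebra and basic dimension theory. The idea of excluding extra
components by counting equations was used by Panyushev in the maximal rank
case \cite{p1} and taken further in \cite[Sect.~3]{py}. For our pairs, such a
count in $\g_1\times\g_1$ falls short of the expected dimension $nm+n$ by
$\binom{m-n}{2}$. The new point is to count in a smaller ambient variety.
The commutator has a component in $\gt{so}_m$ and a component in $\gt{so}_n$.
The zero set of the larger one is {\it irreducible}, being a nullcone of the
symplectic group. Hence only the $\binom n2$ equations of the smaller one have
to be counted, and this gives exactly $nm+n$.

Section~4, which is not needed for the theorem, draws a further consequence:
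$\gt C(\g_1)$ is Cohen--Macaulay and its ideal is generated by the entries of
the commutator.

\section{Commuting variety in matrix form}

From now on $(\g,\g_0)=(\gt{so}_{n+m},\gt{so}_n{\oplus}\gt{so}_m)$ with
$1\le n\le m$. We identify the space $M$ of $m{\times}n$ matrices with
$\g_1$ by
$$
X\ \longleftrightarrow\ x=\begin{pmatrix}0&-X^t\\ X&0\end{pmatrix},
\qquad\text{so that}\qquad
xy=-\begin{pmatrix}X^tY&0\\ 0&XY^t\end{pmatrix}.
$$
In particular, the form $\tr(xy)=-2\,\tr(X^tY)$ is non-degenerate on $\g_1$,
and $\gt C=\gt C(\g_1)$ consists of the pairs $(X,Y)\in M\times M$ satisfying
\begin{align}
XY^t&=YX^t, \label{big}\\
X^tY&=Y^tX. \label{small}
\end{align}

Regard $\bbk^n$ as the space of polynomials $f$ of degree less than $n$, and set
$$
\varphi\colon M\times\bbk^n\to\gt C,\qquad \varphi(X,f)=(X,\,Xf(X^tX)).
$$
This pair does lie in $\gt C$, because $Xf(X^tX)X^t$ and $X^tXf(X^tX)$ are
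symmetric. Call $X$ {\it generic} if $X^tX$ has $n$ distinct non-zero
eigenvalues.

\begin{lm}\label{gen}
If $(X,Y)\in\gt C$ and $X$ is generic, then $(X,Y)$ lies in the image of $\varphi$.
\end{lm}
\begin{proof}
Put $Q=X^tX$ and $P=X^tY=Y^tX$. Multiplying \eqref{big} by $X$ on the right
gives $XP=YQ$. Multiplying this by $X^t$ on the left gives $QP=PQ$. Thus
$Y=X\cdot PQ^{-1}$, where $PQ^{-1}$ commutes with $Q$. As the eigenvalues of
$Q$ are distinct, $PQ^{-1}$ is a polynomial in $Q$ of degree less than $n$.
\end{proof}

\section{Two dimension estimates}

The first estimate is the heart of the proof. The variety $N$ appearing in it
is classical, see e.g.\ \cite[Theorem~9.1]{ks}; we verify the little that we
need.

\begin{lm}\label{low}
Every irreducible component of $\gt C$ has dimension at least $nm+n$.
\end{lm}
\begin{proof}
Let $N\subset M\times M$ be defined by \eqref{big} alone. Equip the space
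$\bbk^n\oplus\bbk^n$ of row vectors with the symplectic form
$\omega((a,b),(c,d))=ad^t-bc^t$. If $v_1,\dots,v_m$ are the rows of the
$m{\times}2n$ matrix $(X|Y)$, then
$$
(XY^t-YX^t)_{ij}=\omega(v_i,v_j).
$$
So \eqref{big} says that the rows span an isotropic subspace. Every isotropic
subspace can be moved into $L=\bbk^n\oplus 0$ by the connected group
$\Symp_{2n}$. Hence $N$ is the image of $\Symp_{2n}\times L^m$ under the
action map, and is irreducible.

Next, $N$ contains the pairs $(X,XS)$, where $X$ has rank $n$ and $S$ is a
symmetric $n{\times}n$ matrix. Such a pair determines $S$. Since $n\le m$,
the matrices of rank $n$ are dense in $M$, and therefore
$\dim N\ge nm+\binom{n+1}{2}$.

The matrix $X^tY-Y^tX$ is skew-symmetric, so \eqref{small} cuts $\gt C$ out
of the irreducible variety $N$ by $\binom n2$ equations. By Krull's theorem,
each component of $\gt C$ has dimension at least
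$nm+\binom{n+1}{2}-\binom n2=nm+n$.
\end{proof}

In characteristic zero one could stop here: for every symmetric pair, the
commuting variety is known to have exactly one component of the maximal
dimension $\dim\g_1+{\rm rk}(\g,\g_0)$, see \cite[Sect.~3]{p1} and
\cite[Sect.~1]{y}. We do not use this fact and give a direct argument instead.

Let $\mathbb A^n$ be the affine space of monic polynomials of degree $n$ in
$\lambda$, and define
$$
\chi\colon\gt C\to\mathbb A^n,\qquad \chi(X,Y)=\det(\lambda I+X^tX).
$$
In characteristic zero, the next lemma is a standard consequence of \cite{kr}.
Our proof uses Richardson's device of passing to conjugacy classes of the
general linear group \cite{r0}. Recall that the class $\mathcal O$ of a matrix
$x\in\gt{gl}_{n+m}$ is smooth and locally closed, and that
$T_x\mathcal O=[\gt{gl}_{n+m},x]$. This holds in any characteristic, since the
stabiliser of $x$ in $\GL_{n+m}$ is open in its centraliser in $\gt{gl}_{n+m}$.

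\begin{lm}\label{up}
Every fibre of $\chi$ has dimension at most $nm$.
\end{lm}
\begin{proof}
If $\chi(X,Y)=p$, then $\det(\lambda I-x)=\lambda^{m-n}p(\lambda^2)$ by the
block determinant formula. Thus only finitely many Jordan forms of $x$ occur
in a given fibre. It therefore suffices to fix a $\GL_{n+m}$-conjugacy class
$\mathcal O$ and to show that $\dim E\le nm$ for each irreducible component
$E$ of $\{(x,y)\in\gt C\mid x\in\mathcal O\}$.

Let $Z$ be the closure in $\mathcal O\cap\g_1$ of the first projection of $E$,
and take $(x,y)\in E$. The fibre of $E\to Z$ over $x$ is non-empty and lies in
$\{x\}\times(\g_1)_x$, where $(\g_1)_x=\{z\in\g_1\mid[x,z]=0\}$. Hence
$$
\dim E\le\dim Z+\dim(\g_1)_x\le\dim T_xZ+\dim(\g_1)_x.
$$
Now $T_xZ\subset\g_1\cap[\gt{gl}_{n+m},x]$, and $\tr([a,x]z)=\tr(a[x,z])=0$
for all $a\in\gt{gl}_{n+m}$ and $z\in(\g_1)_x$. So $T_xZ$ and $(\g_1)_x$ are
orthogonal with respect to a non-degenerate form on $\g_1$, and their
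dimensions add up to at most $\dim\g_1=nm$.
\end{proof}

\section{Irreducibility of $\gt C(\g_1)$ for
$(\gt{so}_{n+m},\gt{so}_n{\oplus}\gt{so}_m)$}

\begin{thm}\label{main}
For all $n$ and $m$, the commuting variety of
$(\gt{so}_{n+m},\gt{so}_n{\oplus}\gt{so}_m)$ is irreducible, of dimension
$nm+\min(n,m)$.
\end{thm}
\begin{proof}
As before, let $n\le m$, and let $D$ be an irreducible component of $\gt C$.
By Lemmas~\ref{low} and~\ref{up},
$$
\dim\overline{\chi(D)}\ge(nm+n)-nm=n,
$$
so $\chi(D)$ is dense in $\mathbb A^n$. The polynomials with $n$ distinct
non-zero roots form a non-empty open subset of $\mathbb A^n$. Hence $X$ is
generic for all $(X,Y)$ in a dense open subset of $D$. By Lemma~\ref{gen},
$D\subset\overline{\varphi(M\times\bbk^n)}$. As $D$ was arbitrary,
$\gt C=\overline{\varphi(M\times\bbk^n)}$. This variety is irreducible of
dimension at most $nm+n$, and Lemma~\ref{low} gives equality.
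\end{proof}

\begin{rmk}
The theorem is often stated as $\gt C=\overline{G_0(\gt c\times\gt c)}$, where
$G_0=\SO_n\times\SO_m$ and $\gt c\subset M$ is the Cartan subspace of diagonal
matrices. To obtain this form, let $X$ be generic. Eigenvectors
$u_1,\dots,u_n$ of $X^tX$ for its eigenvalues $s_1^2,\dots,s_n^2$ form an
orthogonal basis of $\bbk^n$, which we may scale to be orthonormal. The vectors
$Xu_i/s_i$ are then orthonormal and extend to an orthonormal basis of $\bbk^m$.
After changing signs, both bases have determinant $1$. In these bases $X$ and
$Xf(X^tX)$ are diagonal, so $\varphi(X,f)\in G_0(\gt c\times\gt c)$. We have
just seen that such pairs are dense in $\gt C$.
\end{rmk}

\section{The ideal of the commuting variety}

Our proof shows that $\gt C$ is cut out of $N$ by the least possible number of
equations. This allows us to apply the following result of Hochster, Jeffries,
Pandey and Singh \cite[Theorem~1.2]{hjps}: {\it if $W$ is a $2n{\times}m$
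matrix of indeterminates over a field and
$\Omega=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, then the
entries of $W^t\Omega W$ generate a prime ideal with Cohen--Macaulay quotient.}
For $m-n\le1$ in characteristic zero, the corollary below is due to Panyushev
\cite{p1}.

\begin{cor}
The entries of $[x,y]$ generate a prime ideal $J\subset\bbk[\g_1\times\g_1]$,
and the ring $R=\bbk[\g_1\times\g_1]/J$ is Cohen--Macaulay.
\end{cor}
\begin{proof}
For $W=(X|Y)^t$ we have $W^t\Omega W=XY^t-YX^t$. So $\bbk[N]$ is
Cohen--Macaulay, and $R$ is its quotient by the $\binom n2$ equations
\eqref{small}. Since $\dim N\ge nm+\binom{n+1}2$ and $\dim R=nm+n$, these
equations form a regular sequence. Thus $R$ is Cohen--Macaulay.

For generic $X$, the tangent space of ${\rm Spec}\,R$ at $(x,0)$ is
$\g_1\times(\g_1)_x$, which has dimension at most $nm+n$ by Lemma~\ref{gen}.
Hence this point is smooth. By Theorem~\ref{main}, ${\rm Spec}\,R$ is
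irreducible, so it is generically reduced. A Cohen--Macaulay ring has no
embedded primes, and therefore $R$ is a domain.
\end{proof}

\end{document}
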